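\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hW}{\widehat W}

\begin{document}
\title{One Reward or Two:\\ A Short Proof for Pricing Expertise and Discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Zou2026} characterizes how a buyer should pay a privately informed expert who searches for evidence about a binary state. The buyer rewards both findings equally when search is cheap, and only one finding otherwise. We give a simpler, self-contained proof of the whole characterization, including the bonus equations and the uniqueness of both thresholds. The main change concerns asymmetric contracts. The original proof excludes them through an identity for the fourth derivative of an optimized cost. We compare them with the contract that drops one reward, after which two elementary bounds on the second derivative suffice.
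\end{abstract}

\tableofcontents

\section{Introduction}

A firm that hires a specialist to check a claim buys two things: what she already believes and what she can go on to establish. A reward for evidence governs both how hard she looks and what she looks for. \citet{Zou2026} solves a model of this problem and finds that a single posted price is enough. It is offered for either finding when search is cheap and for only one finding otherwise. The two states enter the model symmetrically, yet the solution need not be symmetric. Why, then, does the buyer never need to reward both findings at different rates?

This paper gives a short answer, as part of a new proof of Zou's theorem. As in the original, incentive compatibility divides the types at a cutoff according to the state they search for, and the cutoff is then treated as a free variable. The difficulty is to show that the best cutoff is an endpoint or the midpoint. The original proof determines the shape of the optimized cost at every cutoff. To do so, it differentiates the optimal bonus three times and verifies a lengthy polynomial identity (its Lemma B.2).

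We examine only cutoffs that do at least as well as rewarding a single finding. Dropping one reward is always available, so at such a cutoff the marginal type must be searching hard. This confines attention to a region in which the optimized cost is strictly convex, and there the first-order condition forces symmetry. The argument differentiates the optimal bonus once. It also supplies the inequality needed for uniqueness of the first threshold, for which the original uses a second polynomial identity.

Two further steps become shorter. We pool bonuses by showing that an increasing schedule costs at least as much as a lottery over constant bonuses. This replaces a pairwise comparison of bonuses, a merging procedure, and an approximation argument. We then dispose of two-target contracts with a small bonus by one pointwise inequality, without solving for their optimal bonuses.

\paragraph{Related literature.}
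We draw on three lines of work. The first and closest is \citet{Zou2026}, which contains the only earlier proof we know. The model and the theorem are Zou's. So are the sorting argument, the pooling conclusion, the free-cutoff relaxation, and the cost formulas and convexity argument behind Lemma~\ref{lem:large}. We also follow that paper in comparing decision losses at the first threshold and slopes at the second. Everything we use is proved below.

The second concerns pooling in screening problems. When the principal would like an allocation to fall with the type while incentives require it to rise, pooling results. This is the nonresponsiveness of \citet{GuesnerieLaffont1984}. \citet{GottliebMoreira2022} obtain single-contract optimality with both adverse selection and moral hazard, under a separability condition that, as Zou notes, fails here.

The third supplies the tools for our pooling argument. Slicing a monotone schedule into threshold rules is familiar from the theory of optimal selling \citep{Myerson1981,RileyZeckhauser1983}. Signing tail integrals by counting sign changes is also classical \citep{KarlinNovikoff1963}. Our use of it is a variant of Chebyshev's integral inequality.

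\paragraph{Organization.}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:bench} studies a single bonus. Section~\ref{sec:optimal} reduces the general problem to that case and states the theorem. Section~\ref{sec:con} closes the main text. The appendices contain the proofs.

\section{Model}\label{sec:model}

A principal (he) must guess a state $\theta\in\{0,1\}$ and loses one unit if he is wrong. He contracts with an agent (she).

\paragraph{Expertise.}
The agent's private type is $\mu=\Pr(\theta=1)$, drawn uniformly from $(0,1)$. Write $p_1(\mu)=\mu$ and $p_0(\mu)=1-\mu$.

\paragraph{Discovery.}
After reporting a type $\hat\mu$, she privately picks a target $j\in\{0,1\}$ and an effort $q\in[0,1]$, which costs her $kq^2/2$, with $k>0$. If $\theta=j$, she obtains a certificate of this fact with probability $q$. In every other case she obtains nothing.

\paragraph{Contracts and payoffs.}
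A contract specifies a wage $w(\hat\mu,e)\ge0$, where $e\in\{0,1,\emptyset\}$ is the certificate shown, or silence. The agent is willing to show what she finds when the bonuses are nonnegative:
\begin{equation}\label{FD}
W_j(\hat\mu):=w(\hat\mu,j)-w(\hat\mu,\emptyset)\ge0
\qquad\text{for all }j,\hat\mu.\tag{FD}
\end{equation}
Incentive compatibility requires that each type's truthful report, target, and effort solve
\begin{equation}\label{IC}
\max_{\hat\mu,\,j,\,q}\quad w(\hat\mu,\emptyset)+q\,p_j(\mu)W_j(\hat\mu)-\frac{kq^2}{2}.\tag{IC}
\end{equation}

\paragraph{The principal's problem.}
The principal guesses optimally given the report and $e$. The problem solved in \citet[Theorem 1]{Zou2026} is to minimize his \emph{cost},
\begin{equation}\label{P}
\min_{w\ge0}\ \Pr(\text{wrong guess})+\mathbb E[w(\mu,e)]
\quad\text{subject to \eqref{FD} and \eqref{IC}},\tag{P}
\end{equation}
under truthful reporting and full disclosure. The agent breaks ties in his favor.

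\section{Benchmark Analysis: A Single Bonus}\label{sec:bench}

Consider an agent whose target has probability $p$ and carries a bonus $W$. She chooses $q=\min\{pW/k,1\}$. Apart from any silence payment, the principal's cost is
\begin{equation}\label{eq:c}
c(p,W)=\min\{p(1-q),\,1-p\}+pWq.
\end{equation}
The minimum is the decision loss. Its two entries correspond to guessing against the target and guessing the target after silence. Let
\[
G(a,W)=\int_a^1c(p,W)\,dp,\qquad F(a)=\min_{W\ge0}G(a,W).
\]
Paying $W$ for one certificate and nothing otherwise costs $G(0,W)$. Paying $W$ for either certificate leads each type to target her more likely state and costs $2G(\frac12,W)$. Both contracts ignore the report, so both satisfy \eqref{FD} and \eqref{IC}.

\paragraph{Marginal cost.}
Put $\tau(W)=(1+\sqrt{1-W/k})^{-1}$ for $W\le k$ and $\tau(W)=k/W$ for $W\ge k$. For $p<\tau$, effort is interior and the first entry of the minimum applies. For $p>\tau$, the second entry applies if $W\le k$, and effort is full if $W>k$. With subscripts denoting partial derivatives,
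\begin{equation}\label{eq:cases}
\begin{array}{lll}
c=p-p^2W(1-W)/k, & c_W=(2W-1)p^2/k, & \text{if }p<\tau,\\[2pt]
c=1-p+p^2W^2/k, & c_W=2Wp^2/k, & \text{if }p>\tau,\ W\le k,\\[2pt]
c=pW, & c_W=p, & \text{if }p>\tau,\ W>k.
\end{array}
\end{equation}
In particular, $c_W>0$ for $W>\frac12$. The minimum defining $F$ may therefore be taken over $[0,\frac12]$, and $F$ is continuous with $F(1)=0$.

\paragraph{Large bonuses.}
Call a bonus \emph{large} if $W>k$, so that some types exert full effort. Read $k/0$ as $\infty$.

\begin{lemma}[The best large bonus]\label{lem:large}
For each $a\in[0,1)$ there is $\hW(a)\ge k$ such that $G_W(a,W)<0$ for $k<W<\hW(a)$ and $G_W(a,W)>0$ for $W>\hW(a)$. If $k\ge\frac12$, then $\hW(a)=k$. If $k<\frac12$, then $\hW(a)$ lies in $(k,\min\{k/a,\frac12\})$ and is smooth in $(a,k)$.
\end{lemma}

For $k<\frac12$, define
\[
H(a)=G(a,\hW(a)),\qquad y(a)=\frac{a\,\hW(a)\,(1-\hW(a))}{k}.
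\]
The number $y=q(1-\hW)$ is the effort of the lowest type in the group, multiplied by the share of the unit stake that the principal keeps. We need only the following facts about $H$.

\begin{lemma}[Two curvature bounds]\label{lem:curv}
Let $k<\frac12$. On $(0,1)$ we have $H'(a)=-a(1-y(a))$ and $H''(a)<\frac14$. Moreover, $H''(a)>0$ wherever $y(a)\ge\frac9{16}$.
\end{lemma}

\section{Optimal Contract for Expertise and Discovery}\label{sec:optimal}

We now allow arbitrary contracts. Incentive compatibility first splits the types into two groups, one for each target.

\begin{lemma}[Sorting]\label{lem:sort}
For every feasible contract there are a cutoff $a\in[0,1]$ and nonnegative, nondecreasing schedules $B_1,B_0$ such that its cost is at least
\[
\int_a^1c(p,B_1(p))\,dp+\int_{1-a}^1c(p,B_0(p))\,dp.
\]
\end{lemma}

Within a group, an increasing schedule gives the extra incentives to the types for whom they are least useful. The next result makes this precise.

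\begin{proposition}[Pooling]\label{prop:pool}
Let $0\le a<1$.
\begin{enumerate}[label=(\roman*)]
\item Every nonnegative, nondecreasing schedule $B$ satisfies $\int_a^1c(p,B(p))\,dp\ge F(a)$.
\item If $u$ minimizes $G(a,\cdot)$ and $a\le b<1$, then $G(b,\cdot)$ has a minimizer $v\le u$.
\end{enumerate}
\end{proposition}

Every feasible contract thus costs at least $\min_a\{F(a)+F(1-a)\}$. The central step is to locate this minimum.

\begin{lemma}[A competitive cutoff is symmetric]\label{lem:key}
Let $k<\frac12$ and $0<a\le\frac12$. If
\[
H'(a)=H'(1-a)\qquad\text{and}\qquad H(a)+H(1-a)\le H(0),
\]
then $y(a)>\frac9{16}$ and $a=\frac12$.
\end{lemma}

The two bounds in Lemma~\ref{lem:curv} have separate roles. The upper bound shows that serving the smaller group with its own reward cannot be very cheap. If that is still no worse than giving it the other group's reward, then $y(a)>\frac9{16}$. The lower bound then makes $H'$ strictly increasing from $a$ onward, so the two slopes can agree only at $a=\frac12$.

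\begin{proposition}[One reward or equal rewards]\label{prop:two}
The minimum in \eqref{P} is attained. It equals $\min\{F(0),2H(\frac12)\}$ if $k<\frac12$ and $F(0)$ if $k\ge\frac12$.
\end{proposition}

\paragraph{Optimal payment structures.}
What remains is a comparison of three costs:
\[
S(k)=2H(\tfrac12),\qquad C(k)=H(0),\qquad I(k)=\min_{0\le W\le k}G(0,W).
\]
They belong to equal large rewards, one large reward, and one small reward. The first two are defined for $k<\frac12$, where $F(0)=\min\{C,I\}$. For $k\ge\frac12$, Lemma~\ref{lem:large} gives $F(0)=I$.

\begin{theorem}[{\citealp[Theorem 1]{Zou2026}}]\label{thm:main}
There are thresholds $0<k_1<k_2<\frac12$ with the following property. For each $k>0$, problem \eqref{P} is solved by paying zero after silence and constants $W_0,W_1$ for the two certificates, whatever the report.
\begin{enumerate}[label=(\roman*)]
\item If $k\le k_1$, take $W_0=W_1=W$, the only solution in $(k,\min\{2k,\frac12\})$ of
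\begin{equation}\label{eq:quartic}
2W^4-(12k+1)W^3-4k^3W+8k^3=0.
\end{equation}
The agent targets the state she finds more likely.
\item If $k_1\le k\le k_2$, take $W_0=0$ and $W_1=W$, the only solution in $(k,\frac12)$ of
\begin{equation}\label{eq:cubic}
3W^3+k^2W-2k^2=0.
\end{equation}
The agent targets state $1$, with full effort when $\mu\ge k/W$.
\item If $k\ge k_2$, take $W_0=0$ and $W_1=W$, the smallest solution in $(0,\min\{k,\frac12\})$ of
\begin{equation}\label{eq:interior}
2W=(1+\sqrt{1-W/k})^{-3}.
\end{equation}
The agent targets state $1$, and her effort is always interior.
\end{enumerate}
In (ii) and (iii) the roles of the states may be exchanged. At each threshold, both adjacent contracts are optimal. On $(0,\frac12)$, the costs of contracts (i) and (ii) cross only at $k_1$, and those of (ii) and (iii) cross only at $k_2$. Finally, $0.100<k_1<0.105$ and $0.275<k_2<0.285$.
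\end{theorem}

Both crossings come from a change of units. With the ratio $W/k$ held fixed, effort and decision loss do not depend on $k$, and wages are proportional to $k$. Of two contracts with equal cost, the one that pays more in wages therefore loses ground as $k$ rises.

\section{Conclusion}\label{sec:con}

Zou's characterization does not require the full shape of the cost as a function of the cutoff. It is enough to know that an interior cutoff must compete with a single reward, and that this competition places it in the convex part of the cost. The constants $\frac14$ and $\frac9{16}$ come from the uniform distribution and quadratic effort cost. We have not determined which other primitives admit a matching pair of bounds.

\appendix

\section{Proofs of Lemmas \ref{lem:large} and \ref{lem:curv}}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By \eqref{eq:cases}, $G_W(a,W)>0$ whenever $W>k$ and $W\ge\min\{k/a,\frac12\}$. This settles the case $k\ge\frac12$. Let $k<\frac12$ and $k\le W\le\min\{k/a,\frac12\}$, and write $r=k/W$ and $q=aW/k\le1$. Integrating \eqref{eq:cases} gives
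\begin{align}
G&=\frac W2+\frac{k^2(1-W)}{6W^2}-\frac{a^2}2+\frac{a^3W(1-W)}{3k},\label{eq:G}\\
G_W&=\frac{1-r^2}2-\frac{(1-2W)(r^3-a^3)}{3k},\label{eq:GW}\\
G_{WW}&=\frac{k^2}{W^4}\,D,\qquad D:=1-\frac{W(1+2q^3)}3\in[1-W,1).\notag
\end{align}
Thus $G_W$ is strictly increasing on this interval. It is negative at $W=k$ and positive at the other end, so it has one zero $\hW(a)$, which is interior. The implicit function theorem gives smoothness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
Evaluate at $W=\hW(a)$, where $0<W<\frac12$, $0<q<1$, and $y=q(1-W)$. From \eqref{eq:G},
\[
G_a=-a(1-y),\qquad G_{aa}=2y-1,\qquad G_{aW}=a^2(1-2W)/k.
\]
Since $G_W=0$, we have $H'=G_a$ and
\[
H''=G_{aa}-\frac{G_{aW}^2}{G_{WW}}=2y-1-\frac{z^2}{D},\qquad z:=q^2(1-2W).
\]
For the upper bound, note that $z-(2y-1)=(1-q)\bigl(1-q(1-2W)\bigr)>0$. As $D<1$, it follows that $H''<z-z^2\le\frac14$.

For the lower bound, $D\ge1-W$ gives $H''\ge f(y)$, where
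\[
f(s)=2s-1-Rs^4,\qquad R=\frac{(1-2W)^2}{(1-W)^5}.
\]
The logarithmic derivative of $R$ has the sign of $1-6W$, so $R$ is at most its value at $W=\frac16$, namely $\frac{3456}{3125}<\frac98$. Since $(\frac9{16})^4<\frac19$,
\[
f(\tfrac9{16})>\tfrac18-\tfrac98\cdot\tfrac19=0,
\qquad\text{and also}\qquad
f(1-W)=\frac{W(1-2W)}{1-W}>0.
\]
If $y\ge\frac9{16}$, then $y$ lies between these two arguments. Concavity of $f$ gives $f(y)>0$.
\end{proof}

\section{Proof of the reduction to two contracts}

\subsection{Proof of Lemma \ref{lem:sort}}

We use Zou's signed bonus. Set $x(\mu)=W_1(\mu)$ if type $\mu$ targets state $1$, and $x(\mu)=-W_0(\mu)$ if she targets state $0$. Excluding the silence payment, an option with signed bonus $x$ is worth
\[
V(\mu,x)=\max_{0\le q\le1}\bigl\{q\max\{\mu x,(\mu-1)x\}-kq^2/2\bigr\}
\]
to type $\mu$. Then $V_\mu=xq$, with $q$ the optimal effort. On each side of $x=0$, this effort is positive and nondecreasing in $|x|$. Hence $V_\mu$ is strictly increasing in $x$.

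Two types $\mu<\mu'$ can copy each other's report and target. The sum of their incentive constraints is
\[
\int_\mu^{\mu'}\bigl[V_\mu(t,x(\mu'))-V_\mu(t,x(\mu))\bigr]\,dt\ge0,
\]
so $x(\mu)\le x(\mu')$.\footnote{This holds for any selection of best responses. At most one type is therefore indifferent between the targets at positive effort, and randomization does not affect the cost.} Choose $a$ with $x\le0$ below it and $x\ge0$ above it. Put $B_1(p)=x(p)$ and $B_0(p)=-x(1-p)$. The bound follows from \eqref{eq:c}, because silence payments are nonnegative and $c(p,0)=c(1-p,0)$.\hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:pool}}

Write $\hW=\hW(a)$. Let $\nu$ be the probability measure on $[a,1]$ with density $3p^2/(1-a^3)$. We claim that, for all $t\in[a,1]$,
\begin{equation}\label{eq:tail}
G_W(t,W)\ge
\begin{cases}
\nu([t,1])\,G_W(a,W),&W<\hW,\\
0,&W>\hW.
\end{cases}
\end{equation}
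Suppose a function on $[a,1]$ is nonpositive up to some point, nonnegative after it, and has a nonnegative integral. Then its integral over every $[t,1]$ is nonnegative. We apply this observation twice.

For $W>\hW$, apply it to $c_W(\cdot,W)$. By \eqref{eq:cases} this function has constant sign below $\tau$ and is positive above $\tau$. Its integral is positive by Lemma~\ref{lem:large}.

For $W<\hW$, apply it to $c_W-\gamma p^2$, where $\gamma=3G_W(a,W)/(1-a^3)$ makes the integral zero. If $W\le k$, the sign condition holds because $c_W/p^2$ is nondecreasing in $p$. If $k<W<\hW$, then $\gamma<0$, so the function again has constant sign below $\tau$ and is positive above it. This proves \eqref{eq:tail}.

For (i), the set $\{p:B(p)>W\}$ is an interval with endpoints $t(W)$ and $1$, where $t(W)=1$ if it is empty. Since $c_W$ is bounded for $W\le\frac12$ and positive thereafter, we may exchange the order of integration:
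\begin{align*}
\int_a^1c(p,B(p))\,dp
&=G(a,0)+\int_0^\infty G_W(t(W),W)\,dW\\
&\ge G(a,0)+\int_0^{\hW}\nu(B>W)\,G_W(a,W)\,dW\\
&=\int G\bigl(a,\min\{B(p),\hW\}\bigr)\,d\nu(p)\ \ge\ F(a).
\end{align*}
For (ii), Lemma~\ref{lem:large} gives $u\le\hW$. For any $v>u$, integrating \eqref{eq:tail} from $u$ to $v$ yields
\[
G(b,v)-G(b,u)\ge\nu([b,1])\bigl[G(a,\min\{v,\hW\})-G(a,u)\bigr]\ge0.
\]
Thus $G(b,\cdot)$ attains its minimum in $[0,u]$.\hfill\qedsymbol

\subsection{Proofs of Lemma \ref{lem:key} and Proposition \ref{prop:two}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $b=1-a$ and $y=y(a)$. Offering $\hW(a)$ to all types and using \eqref{eq:G},
\[
H(b)\le H(0)-H(a)\le G(0,\hW(a))-G(a,\hW(a))=a^2\Bigl(\frac12-\frac y3\Bigr).
\]
On the other hand, $H(t)\to0$ as $t\to1$, and $H''<\frac14$. Taylor's formula on $[b,1]$, together with $H'(b)=H'(a)=-a(1-y)$, gives
\[
H(b)>-aH'(b)-\frac{a^2}8=a^2\Bigl(\frac78-y\Bigr).
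\]
Comparing the two bounds, $y>\frac9{16}$.

Differentiating $H'(t)=-t(1-y(t))$ gives $t\,y'(t)=H''(t)+1-y(t)$. By Lemma~\ref{lem:curv} and $y(t)<1$, this is positive whenever $y(t)\ge\frac9{16}$. Hence $y(t)$ stays above $\frac9{16}$ on $[a,1)$, and $H''>0$ there. Now $H'(a)=H'(b)$ forces $a=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The stated values are costs of feasible contracts, by Section~\ref{sec:bench}. By Lemma~\ref{lem:sort} and Proposition~\ref{prop:pool}(i), no feasible contract costs less than
\[
m=\min_{0\le a\le1/2}\{F(a)+F(1-a)\}\le F(0).
\]
It suffices to show that $m<F(0)$ implies $k<\frac12$ and $m=2H(\frac12)$. So let $m<F(0)$ be attained at $a\in(0,\frac12]$, and put $b=1-a$. By Proposition~\ref{prop:pool}(ii), $G(a,\cdot)$ and $G(b,\cdot)$ have minimizers $u$ and $v$ with $v\le u\le\frac12$.

Suppose $v\le k$, and let $p\le\frac12$. Both $p$ and $1-p$ then have interior effort under $v$, and
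\[
p\Bigl(1-\frac{pv}k\Bigr)\le p,\qquad
(1-p)\Bigl(1-\frac{(1-p)v}k\Bigr)-p\Bigl(1-\frac{pv}k\Bigr)=(1-2p)\Bigl(1-\frac vk\Bigr)\ge0.
\]
So the less likely target has a weakly smaller decision loss. It also has a weakly smaller wage, whence $c(p,v)\le c(1-p,v)$. Therefore
\[
m=\int_0^ac(1-p,v)\,dp+G(a,u)\ge\int_0^ac(p,v)\,dp+\int_a^1c(p,u)\,dp\ge F(0),
\]
where the last step applies Proposition~\ref{prop:pool}(i) to the schedule that steps up from $v$ to $u$. This is a contradiction.

Hence $k<v\le u\le\frac12$, and $m=H(a)+H(b)$. Since $F\le H$, the point $a$ minimizes $H(t)+H(1-t)$ over $(0,1)$, so $H'(a)=H'(b)$. Also $m<F(0)\le H(0)$. Lemma~\ref{lem:key} gives $a=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The bonuses}\label{app:bonus}

For $k<\frac12$, the left sides of \eqref{eq:quartic} and \eqref{eq:cubic} are $-24kW^3G_W(\frac12,W)$ and $6W^3G_W(0,W)$, by \eqref{eq:GW}. By Lemma~\ref{lem:large}, their only roots in the stated intervals are $\hW(\frac12)$ and $\hW(0)$. Contracts (i) and (ii) thus cost $S$ and $C$.

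For $0\le W\le k$, integrating \eqref{eq:cases} gives
\begin{equation}\label{eq:small}
G(0,W)=\frac16+\frac{(1-\tau)^2}3+\frac{W^2}{3k},
\qquad G_W(0,W)=\frac{2W-\tau^3}{3k}.
\end{equation}
The function $\tau^3$ is a decreasing convex function of the strictly concave function $\sqrt{1-W/k}$. So $G_W(0,\cdot)$ is strictly concave on $[0,k]$. It is negative at $0$ and negative again after any second zero. A minimizer on $[0,k]$ is therefore either $k$ or the smallest root of \eqref{eq:interior}.

If $k\ge\frac12$, then $G_W(0,\frac14)>0$, because $\tau(\frac14)<\frac23$, and $G_W(0,k)\ge0$. By concavity, the minimizer is the smallest root and lies below $\frac14$. If $k<\frac12$, then $G(0,k)>C$ by Lemma~\ref{lem:large}. In that case $I$ is attained at the smallest root whenever $I\le C$. For the same reason, whenever that root exists, its cost compares with $C$ exactly as $I$ does.

\subsection{The two thresholds}

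With $r=k/\hW(0)<1$, formula \eqref{eq:G} and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:Clow}
C=\frac{r^2}6+\frac k{2r}-\frac{kr}6\ge\frac{r^2}6+\frac k{6r}+\frac k{6r}\ge\frac{k^{2/3}}2.
\end{equation}
Write the cost of a constant bonus $W=kx$ as $L(x)+kP(x)$, where $L$ is the decision loss and $kP$ is the expected wage. Under either payment structure, the functions $L$ and $P$ do not depend on $k$.

\paragraph{The first threshold.}
The bonus $2k$ induces full effort under equal rewards, so $S\le3k/2$. By \eqref{eq:Clow}, $S<C$ for small $k$. Whenever $S\le C$, Lemma~\ref{lem:key} applies at $a=\frac12$ and gives
\begin{equation}\label{eq:ylarge}
\tfrac9{16}<y(\tfrac12)\le\tfrac1{8k}.
\end{equation}
Thus $S>C$ for $k\ge\frac29$, and $S-C$ has a zero. We show that its derivative is positive at every zero.

Let $L_S$ and $L_C$ be the decision losses of the two contracts. The envelope theorem gives $kS'=S-L_S$ and $kC'=C-L_C$, so it suffices to prove $L_C>L_S$ at a zero. Put $t=k/\hW(\frac12)$ and $q=1/(2t)$. Then $\frac9{16}<q<1$ by \eqref{eq:ylarge}. By \eqref{eq:GW}, the first-order conditions are
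\[
r^3=\rho(r),\qquad t^3-\tfrac18=\rho(t),\qquad\text{where }\rho(s)=\frac{3k(1-s^2)}{2(1-2k/s)}.
\]
As $\rho$ decreases on $(2k,1)$, we get $r<t$ and then $r^3>t^3-\frac18=t^3(1-q^3)$. Hence $r^2>t^2(1-q^3)$. The losses are
\[
L_C=\int_0^rp\Bigl(1-\frac pr\Bigr)dp=\frac{r^2}6,\qquad
L_S=2\int_{1/2}^tp\Bigl(1-\frac pt\Bigr)dp=\frac{t^2}3(1-3q^2+2q^3).
\]
Consequently
\[
6(L_C-L_S)>t^2(1-q)(5q^2-q-1)>0,
\]
since the last factor equals $\frac5{256}$ at $q=\frac9{16}$ and increases from there. So $S-C$ has exactly one zero $k_1<\frac29$. It is negative before $k_1$ and positive after.

\paragraph{The second threshold.}
With one reward, $P(x)=\int_0^1px\min\{px,1\}\,dp$ is strictly increasing, and $P(1)=\frac13$. The cost $C$ is a minimum over $x>1$, while $I$ is a minimum over $x\le1$. So $C-k/3$ is strictly increasing in $k$ and $I-k/3$ is nonincreasing. The continuous function $C-I$ is therefore strictly increasing.

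By \eqref{eq:small}, $L'=-\tau^3/3$ on $[0,1]$. Thus $L$ is concave there and lies above its chord $\frac14-\frac x{12}$. At $k=\frac14$ this gives
\[
I\ge\min_x\Bigl\{\frac14-\frac x{12}+\frac{x^2}{12}\Bigr\}=\frac{11}{48}=G(0,\tfrac13)\ge C.
\]
At $k=\frac38$, \eqref{eq:Clow} gives $C>\frac14=G(0,0)\ge I$. So $C-I$ has exactly one zero $k_2$, and $k_1<\frac14\le k_2<\frac38$.

\paragraph{The ranking.}
We have shown that $S\le C<I$ for $k\le k_1$, that $C\le\min\{S,I\}$ for $k_1\le k\le k_2$, and that $I\le C<S$ for $k_2\le k<\frac12$. For $k\ge\frac12$ the optimal cost is $F(0)=I$. Proposition~\ref{prop:two} and Appendix~\ref{app:bonus} now give (i)--(iii), the ties at the thresholds, and the uniqueness of the crossings. The agent's behavior follows from $q=\min\{pW/k,1\}$.

Only the decimal bounds on the thresholds remain. The table lists the roots of \eqref{eq:quartic}--\eqref{eq:interior} and their costs from \eqref{eq:G} and \eqref{eq:small}, rounded to the digits shown.
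\begin{center}
\begin{tabular}{ccccccc}
\toprule
$k$ & bonus (i) & $S$ & bonus (ii) & $C$ & bonus (iii) & $I$\\
\midrule
0.100 & 0.15754 & 0.1313 & 0.18231 & 0.1322 & &\\
0.105 & 0.16387 & 0.1370 & 0.18813 & 0.1362 & &\\
0.275 & & & 0.34671 & 0.2419 & 0.07999 & 0.2441\\
0.285 & & & 0.35450 & 0.2468 & 0.07893 & 0.2443\\
\bottomrule
\end{tabular}
\end{center}
In the last two rows $G(0,k)=\frac16+\frac k3>\frac14$, so $I$ is indeed attained at the smallest root. Hence $S-C$ changes sign in $(0.100,0.105)$ and $C-I$ changes sign in $(0.275,0.285)$.\hfill\qedsymbol

\end{document}
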